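\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,cite}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hm}{\mathbf{h}_m}
\newcommand{\gm}{\mathbf{g}_m}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\tp}{^{\mathsf{T}}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PR}{\mathcal{P}_{\mathrm{R}}}
\newcommand{\Pl}{\underline{\mathcal{P}}_M}
\newcommand{\Pu}{\overline{\mathcal{P}}_M}
\newcommand{\QR}{Q_{\mathrm{R}}}
\newcommand{\Qh}{Q_{\mathrm{h}}}
\newcommand{\Qg}{Q_{\mathrm{g}}}
\newcommand{\ProgR}{\mathscr{P}_{\mathrm{R}}}
\newcommand{\Progl}{\underline{\mathscr{P}}^M}
\newcommand{\Progu}{\overline{\mathscr{P}}^M}
\newcommand{\vl}{\underline{v}_M}
\newcommand{\vu}{\overline{v}_M}
\DeclareMathOperator{\tr}{tr}
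\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\begin{document}

\title{Power Optimization for Network Localization\\ via the Parallel-Axis Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A localization network should spend as little power as its accuracy
requirements allow, even when bearings and channel gains are uncertain.
Shen, Dai, and Win showed that the power allocation problem is a
second-order cone program (SOCP) when the parameters are known. They also
enclosed its robust version between two sequences of SOCPs, indexed by a
number $M$ of directions, whose values converge at the rate $O(M^{-2})$.
In this paper, we give a short proof of these results with the same
constants. We read the reciprocal of the position error bound as a moment
of inertia. The parallel-axis theorem then gives one inequality, from which
the lower bound, the upper bound, and the gap between them all follow. The
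original convergence proof tacitly assumes a condition on the linear power
constraints. We state that condition, show that it cannot simply be
dropped, and recover the rate for arbitrary linear constraints under strict
feasibility.
\end{abstract}

\section{Introduction}

\IEEEPARstart{R}{ange} measurements allow a wireless network to locate
mobile agents, and a radar network to locate reflecting targets. In both
settings accuracy is commonly measured by the squared position error bound
(SPEB), the trace of the inverse of a Fisher information matrix
\cite{SheWin10}. The SPEB depends on the transmit powers. It also depends
on bearings and channel gains, which are rarely known exactly. A designer
therefore needs to know:
\begin{enumerate}
\item which convex program gives the least power that meets a prescribed
SPEB;
\item how closely such programs approximate the least power that meets it
in the worst case.
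\end{enumerate}

Li, Shen, Zhang, and Win answered the first question with a semidefinite
program and gave a conservative robust relaxation \cite{Li13}. Shen, Dai,
and Win answered both with second-order cone programs (SOCPs)
\cite{SDW14}. Their main theorem, stated as Propositions~3--7 of that
paper,\footnote{Numbered items of \cite{SDW14} refer to its arXiv version.}
says that the nominal problem is an SOCP and that the robust problem lies
between two SOCPs whose gap is $O(M^{-2})$. Its proof uses a low-rank
topology matrix, a finite projection lemma, a sign analysis of
denominators, and a gap estimate in each of $M$ directions. Later work
treats cooperation \cite{DSW15a}, navigation \cite{DSW15b}, and the
geometry of optimal allocations \cite{DSW18}; see \cite{Win18} for a
survey. We know of no shorter proof of the theorem than the original one.
In experimental design the same metric is called the A-criterion. There,
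Sagnol obtained SOCP formulations \cite{Sag11}, and Burclov\'a and P\'azman
wrote its reciprocal as a minimum of linear functions \cite{BurPaz16}.

In this paper, we apply a planar form of the last idea to the robust
problem. Place a mass on the unit circle at twice the bearing of each link.
The reciprocal of the SPEB is then, up to a factor of four, the least
moment of inertia of these masses about a pivot. Restricting to $M$
directions moves the pivot by $O(1/M)$ from its best position, and hence
changes the moment by $O(1/M^2)$. The paper makes three contributions.
\begin{itemize}
\item We derive Propositions~3--7 of \cite{SDW14}, with their constants,
from the parallel-axis identity. No result of \cite{SDW14} is used.
\item We bound the convergence constant explicitly. In \cite{SDW14} it
depends on an allocation that itself varies with $M$.
\item We show that Proposition~7 of \cite{SDW14} is false for some linear
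power constraints. We prove it under the condition that its original proof
needs, and we give a substitute for general constraints.
\end{itemize}

Section~\ref{sec:model} sets up the problem. Section~\ref{sec:speb} proves
the inertia formula and treats known parameters, and
Section~\ref{sec:robust} treats uncertain ones. These two sections contain
the whole proof. Section~\ref{sec:disc} discusses general power
constraints and compares the two proofs.

\emph{Notation}: $\one$ is the all-ones vector,
$\mathbf{u}(\phi)=[\,\cos\phi~~\sin\phi\,]\tp$, and $\im=\sqrt{-1}$. We use
the conventions $4/0=\infty$ and $4/\infty=0$.

\section{Problem Formulation}\label{sec:model}

We recall the model, the metric, and the optimization problem of
\cite{SDW14}.

\subsection{System Models}

The transmit powers form a vector $\x$ in a polyhedron $\X$ contained in
the nonnegative orthant. An object is observed through $n$ links. Link $j$
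has a transmitter $\ell(j)$, a bearing $\phi_j$, and a ranging coefficient
$\xi_j\ge0$. The information matrix for the position of the object is
\begin{equation}\label{eq:J}
\mathbf{J}=\sum_{j=1}^n y_j\,\mathbf{u}(\phi_j)\mathbf{u}(\phi_j)\tp,
\qquad y_j=\xi_j\,x_{\ell(j)} .
\end{equation}
In a wireless network the links are the anchors. In a radar network they
are the transmit--receive pairs, and $\phi_j$ is the mean of the two
antenna bearings. We take \eqref{eq:J} as the definition of the model.

\subsection{Performance Metric}

The SPEB is $\mathcal{P}=\tr\mathbf{J}^{-1}$, with $\mathcal{P}=\infty$
when $\mathbf{J}$ is singular. We work with
\begin{equation*}
Q=4/\mathcal{P}\qquad\text{and}\qquad T=\one\tp\y=\tr\mathbf{J}.
\end{equation*}
If $T=0$, every error bound below is taken to be infinite and every
reciprocal to be zero. The proofs therefore assume $T>0$.

\subsection{Power Allocation Formulation}

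There are finitely many accuracy requirements, indexed by $k$. Each has its
own links and a tolerance $\varrho_k>0$. The nominal problem is
\begin{equation*}
\mathscr{P}:\quad \min_{\x\in\X}\ \one\tp\x\quad\text{s.t.}\quad
\mathcal{P}_k(\x)\le\varrho_k\ \text{ for all }k .
\end{equation*}
We omit $k$ when only one requirement is involved.

\section{SPEB as a Moment of Inertia and\\ SOCP Formulation}\label{sec:speb}

This section gives the identity on which the paper rests and applies it to
$\mathscr{P}$.

\subsection{Inertia Formula}

Place the mass $y_j$ at the point $z_j=e^{2\im\phi_j}$. The centroid of the
masses, and their moment of inertia about a pivot $w\in\mathbb{C}$, are
\begin{equation*}
c=\frac1T\sum_j y_jz_j,\qquad I(\bphi,w)=\sum_j y_j\,|z_j-w|^2 .
\end{equation*}

\begin{lemma}\label{lem:inertia}
We have $Q=T(1-|c|^2)$, and for every $w\in\mathbb{C}$,
\begin{equation}\label{eq:axis}
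I(\bphi,w)=Q+T\,|w-c|^2 .
\end{equation}
\end{lemma}

\begin{IEEEproof}
By the double-angle formulas,
\begin{equation*}
\mathbf{J}=\frac T2\begin{bmatrix}1+\RE c&\IM c\\ \IM c&1-\RE c\end{bmatrix},
\end{equation*}
so $Q=4\det\mathbf{J}/\tr\mathbf{J}=T(1-|c|^2)$. Since $|z_j|=1$, both sides
of \eqref{eq:axis} equal $T(1-2\RE(c\bar w)+|w|^2)$.
\end{IEEEproof}

\begin{remark}
Identity \eqref{eq:axis} is the parallel-axis theorem of Huygens and
Steiner. It shows that $Q=\min_w I(\bphi,w)$ is a minimum of linear
functions of $\y$ with nonnegative coefficients. Thus $Q$ is concave and
nondecreasing in $\y$, and the SPEB is convex. The doubled bearings are
standard \cite{Li13}. The minimum is a planar case of the formula in
\cite[Theorem~1 and Remark~1]{BurPaz16}, with a symmetric matrix of trace
one encoded by $w$.
\end{remark}

\subsection{Optimal Power Allocation}

For $a\in\mathbb{C}$ and $T>0$, we use the standard equivalence
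\cite{Lob98}
\begin{equation}\label{eq:soc}
T-\frac{|a|^2}{T}\ge\frac4\varrho
\iff \sqrt{|a|^2+\frac4{\varrho^2}}\le T-\frac2\varrho .
\end{equation}
Indeed, either side forces $T\ge4/\varrho$, and then both say that
$|a|^2\le T^2-4T/\varrho$. The right side also excludes $T=0$. It is a
second-order cone constraint when $a$ and $T$ are linear in $\x$.

\begin{proposition}[{\cite[Proposition~3]{SDW14}}]\label{pro:nominal}
The requirement $\mathcal{P}\le\varrho$ is equivalent to the right side of
\eqref{eq:soc} with $a=\sum_j y_je^{2\im\phi_j}$. Hence $\mathscr{P}$ is an
SOCP.
\end{proposition}

\begin{IEEEproof}
By Lemma~\ref{lem:inertia}, $Q=T-|a|^2/T$.
\end{IEEEproof}

\section{Robust Power Allocation}\label{sec:robust}

We now let the parameters vary, define the two relaxations of
\cite{SDW14}, and prove that they converge.

\subsection{Uncertainty Model}

For each requirement, the parameters range independently over compact
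intervals $\phi_j\in\Phi_j$ and
$\xi_j\in[\,\underline\xi_j,\overline\xi_j\,]$, where
$\underline\xi_j\ge0$. In \cite{SDW14} there is one such requirement for
each agent and each circle in a cover of its possible positions. Let $\PR$
be the largest SPEB over the intervals. The robust problem $\ProgR$ is
$\mathscr{P}$ with $\PR$ in place of $\mathcal{P}$.

Since $Q$ is nondecreasing in $\y$, the worst coefficients are
$\xi_j=\underline\xi_j$, and we fix them from now on. Put
\begin{equation*}
\QR=\frac4{\PR}=\min_{\phi_j\in\Phi_j}Q,\qquad B(\x)=\frac{T}{\QR}.
\end{equation*}
Lemma~\ref{lem:inertia} gives $0\le\QR\le T$, so $B(\x)\ge1$.

\subsection{Bounds on the Worst-Case SPEB}

Fix $M\ge3$ and write $s=\sin^2(\pi/M)$. For $m=0,\dots,M-1$, let
$\vartheta_m=(2m+1)\pi/M$ and
\begin{equation*}
[\hm]_j=\max_{\phi\in\Phi_j}\cos(2\phi-\vartheta_m),\qquad
\gm=\frac{\hm}{\cos(\pi/M)} .
\end{equation*}
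The bounds proposed in \cite{SDW14} are $\Pl=4/\Qh$ and $\Pu=4/\Qg$, where
\begin{align*}
\Qh&=\min_m\big\{T-(\hm\tp\y)^2/T\big\},\\
\Qg&=\min_m\big\{T-(\gm\tp\y)^2/T\big\}.
\end{align*}
A bound with a nonpositive denominator is read as $\infty$. Since
$(\hm\tp\y)^2=(1-s)(\gm\tp\y)^2$, the two reciprocals satisfy
\begin{equation}\label{eq:affine}
\Qh=(1-s)\,\Qg+sT .
\end{equation}
It therefore suffices to compare $\Qh$ with $\QR$.

\begin{lemma}\label{lem:key}
For every $\x\in\X$,
\begin{equation}\label{eq:key}
\QR\le\Qh\le(1-s)\,\QR+sT .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Minimizing over $t\in\mathbb{R}$ shows that
\begin{equation}\label{eq:q}
\Qh=\min_{m,\,t}\,q_m(t),\qquad q_m(t)=(1+t^2)T-2t\,\hm\tp\y .
\end{equation}
Compare $q_m(t)$ with the moment of inertia
\begin{equation*}
I(\bphi,te^{\im\vartheta_m})=(1+t^2)T-2t\sum_j y_j\cos(2\phi_j-\vartheta_m).
\end{equation*}
The two are equal if each $\phi_j$ attains the maximum that defines
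$[\hm]_j$. Every such moment is at least $\QR$ by \eqref{eq:axis}, so
$\Qh\ge\QR$.

Now let $\bphi$ be a worst case, with centroid $c$. One of the rays
$\{te^{\im\vartheta_m}:t\ge0\}$ makes an angle of at most $\pi/M$ with $c$
(take any ray if $c=0$). The projection $w=te^{\im\vartheta_m}$ of $c$ onto
that ray satisfies $|w-c|^2\le s|c|^2$. Since $t\ge0$, the definition of
$\hm$ gives $q_m(t)\le I(\bphi,w)$. By Lemma~\ref{lem:inertia},
\begin{equation*}
\Qh\le I(\bphi,w)\le\QR+sT|c|^2=\QR+s(T-\QR),
\end{equation*}
as required.
\end{IEEEproof}

\begin{proposition}[{\cite[Propositions~4 and~6]{SDW14}}]\label{pro:bounds}
For every $\x\in\X$ we have $\Pl\le\PR\le\Pu$. If $\PR<\infty$ and
$M\ge\pi\sqrt{B(\x)}$, then $\Qg>0$ and
\begin{equation*}
\Pu\le\big(1+C_M(\x)\big)\Pl,\qquad
C_M(\x)=\frac{s\,(B(\x)-1)}{1-sB(\x)} .
\end{equation*}
In this range $C_M(\x)$ is nonincreasing in $M$, and
$M^2C_M(\x)\to\pi^2(B(\x)-1)$.
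\end{proposition}

\begin{IEEEproof}
Comparing \eqref{eq:affine} with \eqref{eq:key} gives $\Qg\le\QR\le\Qh$,
which is the first claim. Write $B=B(\x)$. Since $T=B\QR\le B\Qh$,
identity \eqref{eq:affine} gives
\begin{equation*}
(1-s)\,\Qg\ge(1-sB)\,\Qh .
\end{equation*}
The right side is positive because $s<\pi^2/M^2\le1/B$. Hence
$\Qh/\Qg\le(1-s)/(1-sB)=1+C_M(\x)$. Finally, $C_M(\x)=(B-1)/(s^{-1}-B)$,
where $s$ decreases with $M$ and $M^2s\to\pi^2$.
\end{IEEEproof}

\subsection{Asymptotically Optimal Algorithm}

Let $\Progl$ and $\Progu$ be the problems obtained from $\ProgR$ by
replacing $\PR$ with $\Pl$ and $\Pu$, respectively.

\begin{proposition}[{\cite[Proposition~5]{SDW14}}]\label{pro:socp}
The problems $\Progl$ and $\Progu$ are SOCPs with $M$ cone constraints for
each requirement.
\end{proposition}

\begin{IEEEproof}
Apply \eqref{eq:soc} for each $m$, with $a=\hm\tp\y$ or $a=\gm\tp\y$.
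\end{IEEEproof}

Assume that $\ProgR$ is feasible. Denote the optimal values of $\Progl$,
$\ProgR$, and $\Progu$ by $\vl$, $v^*$, and $\vu$, where an infeasible
problem has value $\infty$. The feasible sets are intersections of $\X$
with cone constraints, so they are closed and finite values are attained.
They are nested by Proposition~\ref{pro:bounds}, so
\begin{equation}\label{eq:order}
\vl\le v^*\le\vu .
\end{equation}
Let $\x_M$ solve $\Progl$. Define
\begin{equation*}
C_M=\max_k C_{k,M}(\x_M),\qquad B_0=\frac{v^*}{4}\max_k\varrho_k\Xi_k ,
\end{equation*}
where $\Xi_k$ is the sum of the coefficients $\underline\xi_j$ of
requirement $k$. Note that $T_k\le\Xi_k\one\tp\x$.

\begin{proposition}[{cf.\ \cite[Proposition~7]{SDW14}}]\label{pro:power}
(a) If $M\ge\pi\sqrt{B_k(\x_M)}$ for all $k$ and
\begin{equation}\label{eq:room}
(1+C_M)\,\x_M\in\X ,
\end{equation}
then
\begin{equation}\label{eq:main}
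0\le\vu-v^*\le C_Mv^*,\qquad 0\le v^*-\vl\le C_Mv^* .
\end{equation}
(b) If $M\ge2\pi\sqrt{B_0}$, then $M\ge\pi\sqrt{B_k(\x_M)}$ for all $k$,
and $C_M\le2\pi^2B_0/M^2$.
\end{proposition}

\begin{IEEEproof}
(a) The function $\Qg$ is positively homogeneous. By
Proposition~\ref{pro:bounds}, each requirement therefore satisfies
\begin{equation*}
\Qg\big((1+C_M)\x_M\big)\ge\Qh(\x_M)\ge4/\varrho .
\end{equation*}
So $(1+C_M)\x_M$ is feasible for $\Progu$, and
$\vu-\vl\le C_M\vl\le C_Mv^*$. Now use \eqref{eq:order}.

(b) At $\x_M$, each requirement has $\Qh\ge4/\varrho$ and
$T\le\Xi v^*\le4B_0/\varrho$. Since $s\le1/(4B_0)$, inequality
\eqref{eq:key} gives $\QR\ge\Qh-sT\ge3/\varrho$. Hence
$B(\x_M)\le4B_0/3$, which gives the condition on $M$. Also
$sB(\x_M)\le1/3$, so $C_M\le\frac32\,s\cdot\frac43B_0\le2\pi^2B_0/M^2$.
\end{IEEEproof}

\begin{remark}
Condition \eqref{eq:room} is automatic when $\X$ is the orthant, or more
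generally when $\X$ is closed under multiplication by factors larger than
one. Under power caps, it holds when the caps leave a margin of $1+C_M$.
The proof in \cite[Appendix~D]{SDW14} also evaluates $C_M$ at $\x_M$, and
it uses \eqref{eq:room} without stating it. Part~(a) thus covers every case
in which that proof applies.
\end{remark}

\section{Discussions}\label{sec:disc}

We consider 1) general linear constraints, 2) the relation to the original
proof, and 3) the scope of the results. The main proof does not depend on
this section.

\subsection{General Linear Constraints}

Proposition~7 of \cite{SDW14} is stated for arbitrary linear constraints.
In that generality neither the constant nor the rate is correct.

\begin{proposition}\label{pro:counter}
There is an instance with $B(\x)\le2$ on $\X$ such that, for every even
$M\ge4$, all three problems have optimal solutions and
$v^*-\vl\ge\pi/(4M)$.
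\end{proposition}

\begin{IEEEproof}
See Appendix~\ref{app:counter}.
\end{IEEEproof}

In this instance $C_M(\x)=O(M^{-2})$ uniformly on $\X$. So \eqref{eq:main}
fails for large even $M$, wherever in $\X$ the constant is evaluated.
Strict feasibility restores the rate.

\begin{proposition}\label{pro:slater}
Let $\X$ be arbitrary, and suppose that some $\x^\circ\in\X$ meets every
robust requirement strictly. Put
\begin{equation*}
\eta=\min_k\Big\{Q_{\mathrm{R},k}(\x^\circ)-\frac4{\varrho_k}\Big\},\qquad
K=\one\tp\x^\circ\max_k\Xi_k .
\end{equation*}
If $M^2\ge\pi^2K/\eta$, then
$\vu-\vl\le\pi^2K\,\one\tp\x^\circ/(\eta M^2)$.
\end{proposition}

\begin{IEEEproof}
See Appendix~\ref{app:slater}.
\end{IEEEproof}

\begin{remark}
Under individual power caps, the hypothesis says that transmitting at full
power meets each robust requirement strictly.
\end{remark}

\subsection{Relation to the Original Proof}

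The vectors $\hm$ and $\gm$, the choice of a nearest direction, the use of
\eqref{eq:soc}, and the final rescaling are all taken from \cite{SDW14}.
The simplification lies in the steps between them.
\begin{itemize}
\item Lemma~\ref{lem:inertia} gives the formula for the SPEB, its
convexity, and its monotonicity together. The topology matrix, its
factorization, and the matrix convexity argument
\cite[Appendix~A]{SDW14} are not needed.
\item The finite projection lemma \cite[Appendix~B]{SDW14} passes to a
support function, estimates it from each side, and averages over
directions to control a sign. Lemma~\ref{lem:key} instead evaluates the
moment of inertia at two pivots.
\item For the reciprocals, the two bounds are related by the exact
identity \eqref{eq:affine}. The upper bound is then a rearrangement of
\eqref{eq:key}, and the gap follows from $T\le B\Qh$. This replaces the
analysis of denominators and the estimate in each direction
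\cite[Appendices~B and~C]{SDW14}. It also shows that $\Pl\le\PR\le\Pu$
holds for every $M\ge3$.
\end{itemize}

\subsection{Scope}

Proposition~\ref{pro:nominal} applies to wireless and radar networks alike.
The robust results apply to both under the model of independent intervals,
which is the model for which Propositions~4--7 of \cite{SDW14} are stated.
In a radar network one may instead keep the coupling between links that
share an antenna. The uncertainty set is then smaller, so $\Pu$ is still an
upper bound, but we do not claim convergence for it. The further
relaxations and the extension to prior knowledge in
\cite[Propositions~8--10]{SDW14} are separate results and are not treated
here.

\section{Conclusion}

In this paper, we reproved the SOCP formulation of localization power
allocation and the convergence of its robust relaxations. Once the
reciprocal of the SPEB is seen as a moment of inertia, the error of the
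relaxations is the cost of moving a pivot to the nearest of $M$ rays. This
accounts for both the factor $\sin^2(\pi/M)$ and the rate $O(M^{-2})$. The
rate carries over to the optimal power when the linear constraints permit
rescaling or admit a strictly feasible allocation, and it can fail
otherwise.

\appendices

\section{Proof of Proposition \ref{pro:counter}}\label{app:counter}

\begin{IEEEproof}
Take one agent with $\varrho=8/3$ and three anchors. Let the bearings be
exactly $(0,\pi/4,-\pi/4)$ and the coefficients exactly $(1,1,1/2)$. Let
$\X$ consist of the nonnegative $\x$ with $y_1=1$ and $y_2+y_3=1$. It is
parametrized by $d=y_2-y_3\in[-1,1]$, and
\begin{gather*}
T=2,\qquad \QR=\frac{3-d^2}{2},\qquad \one\tp\x=\frac{5-d}{2},\\
\hm\tp\y=\cos\vartheta_m+d\sin\vartheta_m .
\end{gather*}
Thus $B(\x)\le2$. The requirement $\QR\ge3/2$ forces $d=0$, so $v^*=5/2$.
The two relaxed requirements say that $|\hm\tp\y|\le1$ and
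$|\gm\tp\y|\le1$, respectively, for all $m$.

For even $M$, the distance $\alpha_m$ from $\vartheta_m$ to
$\pi\mathbb{Z}$ lies in $[\pi/M,\pi/2]$. At $d=0$ we get
$|\gm\tp\y|=\cos\alpha_m/\cos(\pi/M)\le1$, so $\Progu$ is feasible. At
$d=\tan(\pi/(2M))$ we get
\begin{equation*}
|\hm\tp\y|\le\cos\alpha_m+\tan(\alpha_m/2)\sin\alpha_m=1 .
\end{equation*}
This point is feasible for $\Progl$, so $v^*-\vl\ge d/2\ge\pi/(4M)$.
\end{IEEEproof}

\section{Proof of Proposition \ref{pro:slater}}\label{app:slater}

\begin{IEEEproof}
Let $\tau=sK/\eta\le1$ and $\x=(1-\tau)\x_M+\tau\x^\circ\in\X$. Since
$\one\tp\x_M\le v^*\le\one\tp\x^\circ$, each requirement has $T\le K$ at
$\x$. The function $\Qh$ is concave by \eqref{eq:q}, and
$\Qh(\x^\circ)\ge\QR(\x^\circ)$ by \eqref{eq:key}. Hence
\begin{equation*}
\Qh(\x)\ge4/\varrho+\tau\eta\ge4/\varrho+sT .
\end{equation*}
By \eqref{eq:affine}, $\Qg(\x)\ge4/\varrho$. So $\x$ is feasible for
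$\Progu$, and $\vu\le\vl+\tau\,\one\tp\x^\circ$. Finally,
$s\le\pi^2/M^2$.
\end{IEEEproof}

\end{document}
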